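\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm,enumitem}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\Z{\mathbb{Z}} \def\Q{\mathbb{Q}} \def\R{\mathbb{R}} \def\F{\mathbb{F}}
\def\CC{\mathcal{C}} \def\DD{\mathcal{D}} \def\BB{\mathcal{B}}
\def\mm{\mathfrak{m}}
\def\x{\mathbf{x}} \def\w{\mathbf{w}}
\def\bA{\mathbf{A}} \def\bB{\mathbf{B}} \def\bL{\mathbf{L}}
\def\al{\bm\alpha} \def\be{\bm\beta} \def\ga{\bm\gamma}
\DeclareMathOperator{\CF}{CF} \DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mor}{Mor} \DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\wt}{wt}

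\begin{document}

\title{A surgery formula for the Floer homology of theta graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Theta$ be a theta graph in a closed, oriented $3$-manifold $Y$. Cut out a neighborhood of $\Theta$, which is a genus two handlebody, and reglue it by an arbitrary diffeomorphism $\phi$. We express the full Floer complex of the dual graph as a mapping cone. It is built from the Floer complexes of $\Theta$ and its subgraphs, flip maps between them, and a model that depends only on $\phi$. This extends the dual knot formula of Hedden and Levine from genus one to genus two, with no homological hypotheses. The proof uses a gluing theorem for knots and graphs that cross a torus.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a knot in a closed, oriented $3$-manifold $Y$. Ozsv\'ath and Szab\'o \cite{OSzSurgery,OSzRational} showed that the Heegaard Floer homology of a Dehn surgery on $K$ can be read off from a mapping cone whose ingredients, the knot Floer complex and its flip map, are computed in $Y$ itself. Hedden and Levine \cite[Theorem 1.1]{HL}, following earlier work of Eftekhary \cite{EftMorse}, proved that the same ingredients determine the whole knot Floer complex of the dual knot. They assume that $K$ is rationally null-homologous, that the framing is nonzero, and that the spin$^c$ structure is torsion.

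Their theorem has since been extended in several ways. Zemke \cite{ZemBordered,ZemGeneral} removed these hypotheses, using completed coefficients, and treated surgery on links and gluing along tori. There is an involutive version \cite{HHSZDual}, a version for cables of the meridian \cite{Zhou}, and an interpretation by immersed curves \cite{Hanselman}. See also \cite{CZZ,SantoroZhou} for satellites and rational surgeries, and \cite{EftTangle} for the hat groups of rational tangle replacements. In the formulas for the full complex, the piece that is removed and reglued is always a union of solid tori. Bordered Floer homology \cite{LOT} allows any surface, but its input is a module over a strands algebra rather than the Floer complex of a knot or graph in $Y$, and the theory in \cite{LOT} computes the hat version.

In this paper we replace the solid torus by a handlebody of genus two. Its spine is a theta graph $\Theta\subset Y$. Regluing the handlebody by a diffeomorphism $\phi$ of its boundary gives a manifold $Y_\phi$ containing a \emph{dual graph} $\Theta_\phi$, the spine of the reglued handlebody. We compute the three-variable Floer complex of $\Theta_\phi$, for every $\phi$, from one finite collection of Floer complexes in $Y$ and maps between them.

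\subsection{Statement of the theorem}

Let $\F=\Z/2\Z$. A \emph{$\theta_m$ graph} has two vertices, a source and a sink, joined by $m$ edges; a theta graph is a $\theta_3$ graph. A $\theta_m$ graph $P\subset Y$ is the union of the flow lines through $m$ basepoints on a Heegaard diagram for $Y$. Weighting these basepoints by $y_1,\dots,y_m$ and summing over all spin$^c$ structures gives a complex $\CF(Y,P)$ over $\F[[y]]=\F[[y_1,\dots,y_m]]$, whose homotopy type is an invariant \cite{AE1,AE2,Bao}. For $m=1$ it is the completed complex $\mathbf{CF}^-(Y)$, and for $m=2$ it is the full knot Floer complex.

For $n\ge1$, let $R=\F[a_1,b_1,\dots,a_n,b_n]$, and set
\[
u_j=a_jb_j,\qquad a=a_1\cdots a_n,\qquad b=b_1\cdots b_n,\qquad U=ab,\qquad S=\F[u_1,\dots,u_n].
\]
The rings $R_+=R[b^{-1}]$ and $R_-=R[a^{-1}]$ are algebras over $S[t^{\pm1}]$, via $t=b$ and $t=a^{-1}$ respectively. Without changing the notation, we adjoin $y_1,\dots,y_m$ to every ring and complete it at the ideal
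\[
I=(U,y_1,\dots,y_m).
\]
The \emph{position grading} takes values in $\Z^n/(1,\dots,1)$. In it, $b_j$ has degree $e_j$ (the $j$th basis vector), $a_j$ has degree $-e_j$, and the other variables have degree $0$.

A \emph{flip system} $\CC=(C,E,v,h)$ consists of a finitely generated, free, position graded complex $C$ over $R$; a finitely generated free complex $E$ over $S[t^{\pm1}]$, placed in degree $0$; and degree $0$ homotopy equivalences $v\colon C_+\to E_+$ and $h\colon C_-\to E_-$. Here the subscript $\pm$ denotes extension of scalars to $R_\pm$. Given two flip systems, let $\Mor(\CC,\CC')$ be the mapping cone of
\begin{equation}\label{eq:mor}
\begin{aligned}
\Hom(C,C')_0\oplus\Hom(E,E')&\longrightarrow\Hom(C_+,E'_+)_0\oplus\Hom(C_-,E'_-)_0,\\
(f,g)&\longmapsto(v'f+gv,\ h'f+gh),
\end{aligned}
\end{equation}
where the subscript $0$ refers to the position grading. Flip systems form a dg category, with $(f',g',k'_\pm)\circ(f,g,k_\pm)=(f'f,\,g'g,\,k'_\pm f+g'k_\pm)$.

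When $n=2$, let $\zeta$ be a new invertible variable, and consider the substitutions
\[
\sigma(a_1,b_1,a_2,b_2)=(\zeta^{-1}a,\,b,\,\zeta,\,1),\qquad
\tau(a_1,b_1,a_2,b_2)=(\zeta^{-1},\,1,\,\zeta a,\,b).
\]
Both fix $a$, $b$, and $t$. They therefore define functors to flip systems with $n=1$ and with $\zeta^{\pm1}$ adjoined.

In Section \ref{sec:cone} we associate to a Heegaard diagram for a manifold with parametrized genus two boundary a flip system $\CC$ with $n=2$, together with two further flip maps
\[
\Psi\colon\tau\CC\to\sigma\CC,\qquad\bar\Psi\colon\sigma\CC\to\tau\CC .
\]
Write $(\CC_\Theta,\Psi_\Theta)$ for the data of the exterior of $\Theta$. Its complex $C$ amounts to the Floer complexes of $\Theta$ with its two orientations, glued along that of a constituent knot, and $E$ is the complex of a second constituent knot (Remark \ref{rmk:meaning}). Write $(\CC_\phi,\bar\Psi_\phi)$ for the data of the orientation-reversed handlebody, containing its spine and parametrized by $\phi$. This pair does not involve $Y$ or $\Theta$.

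\begin{theorem}\label{thm:main}
Let $\Theta$ be any theta graph in a closed, oriented $3$-manifold $Y$, and let $\phi$ be any regluing of its neighborhood. Then $\CF(Y_\phi,\Theta_\phi)$ is quasi-isomorphic, over $\F[[y_1,y_2,y_3]]$, to the mapping cone of
\begin{equation}\label{eq:main}
\Delta\colon\Mor(\CC_\phi,\CC_\Theta)\to\Mor(\sigma\CC_\phi,\sigma\CC_\Theta),\qquad
\Delta(x)=\sigma x+\Psi_\Theta\circ\tau x\circ\bar\Psi_\phi .
\end{equation}
The same holds, over $\F[[y]]$, if the handlebody and its spine are replaced by any compact, connected, oriented $3$-manifold with genus two boundary and any $\theta_m$ graph in its interior, where $m\ge1$.
\end{theorem}

Taking $m=2$ in the last sentence gives the full knot Floer complex of every knot in the reglued handlebody.

The main step in the proof is a gluing theorem. A \emph{piece} is a $3$-manifold with torus boundary that contains an $n$-legged star ending on the boundary, and possibly a $\theta_m$ graph $P$, called the \emph{pattern}. A diagram for a piece $X$ determines a flip system $\CC_X$. Every piece has a diagram that is \emph{adapted} in the sense of Section \ref{ssec:pieces}.

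\begin{theorem}\label{thm:torus}
Let $X$ and $X'$ be pieces, at most one of which contains a pattern $P$, and choose diagrams for them, at least one of which is adapted. Let $\Gamma\subset X'\cup-X$ be the $\theta_n$ graph formed by the two stars. Then there is an $S$-linear quasi-isomorphism
\[
\Pi\colon\CF(X'\cup-X,\ \Gamma\cup P)\to\Mor(\CC_X,\CC_{X'}),
\]
where the left side has coefficients in $S$ and the edges of $\Gamma$ are weighted by $u_1,\dots,u_n$.
\end{theorem}

For $n=1$ this is a form of Zemke's gluing theorem. For $n=2$ it computes the knot Floer complex of any knot that meets a separating torus twice. When $X$ is a longitudinal solid torus, it gives a closed formula (Corollary \ref{cor:dehn}). That formula reduces to the Hedden--Levine cone for a knot, and adds a third filtration to it for a theta graph.

Several ideas in the proof are borrowed. The pair of curves used to define $v$ and $h$ is Zemke's \cite{ZemGeneral}, as is the use of free stabilizations to move basepoints \cite{ZemGraph}. Gluing by means of a morphism complex is modeled on \cite{LOTMor}. The rings were suggested by mirror symmetry for punctured tori \cite{LekiliPolishchuk}, although we do not use it. The combination of a winding argument with an exact triangle goes back to \cite{OSzSurgery}.

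\subsection{Future directions}

Theorem \ref{thm:main} leaves three questions open. First, the model $(\CC_\phi,\bar\Psi_\phi)$ is defined by counting polygons in a diagram for the handlebody, and we do not give a closed form for general $\phi$. Second, the theorem holds for all choices of adapted diagrams, but we do not prove that $(\CC_\Theta,\Psi_\Theta)$ is itself independent of these choices. Third, we do not reach genus three. Our argument would then need an analogue of Theorem \ref{thm:torus} for a knot crossing a genus two surface.

\subsection*{Organization}
Section \ref{sec:prelim} records conventions and the results that we quote. Section \ref{sec:cone} constructs the flip systems and the map $\Pi$, and works out the case of Dehn surgery. Sections \ref{sec:large} and \ref{sec:triangle} prove Theorem \ref{thm:torus}, first for highly twisted gluings and then in general. Section \ref{sec:proof} proves Theorem \ref{thm:main}.

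\section{Preliminaries}\label{sec:prelim}

\subsection{Holomorphic polygons}

An \emph{attaching system} on a genus $g$ surface consists of $g$ disjoint, homologically independent circles. If the surface carries the basepoints of the pattern, the system has one more circle, the \emph{pattern circle}, which separates these basepoints from all other marked points. Except in the proof of Lemma \ref{lem:basepoint}, this circle bounds a disk that contains the pattern basepoints, the \emph{pattern disk}. Curves that occur in several systems are replaced by small translates.

Each marked point $p$ has a weight $\wt(p)$, and a domain $\DD$ is counted with weight $\wt(\DD)=\prod_p\wt(p)^{n_p(\DD)}$. The pattern basepoints have weights $y_i$, and the product of all the other weights will always be $U$. Boundary degenerations thus contribute equally for all systems, and cancel. Points whose weights are units serve only to twist the coefficients. The remaining points, apart from the pattern basepoints, are called \emph{active}.

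Write $\mm_k$ for the polygon maps, which satisfy the $A_\infty$ relations. For a polygon with inputs $\x_i\in\CF(\ga^{i-1},\ga^i)$, the boundary of its domain runs along $\ga^0$ from $\x_1$ to the output, along $\ga^k$ from the output to $\x_k$, and along $\ga^i$ from $\x_{i+1}$ to $\x_i$. The complexes $\CF(\ga,\ga')$ and $\CF(\ga',\ga)$ are dual, and this duality rotates polygon counts cyclically.

A multi-diagram is \emph{admissible} if no nonzero, nonnegative periodic domain vanishes at all of the pattern basepoints and at one of the active points. All counts are then finite modulo each power of $I$. Admissibility is achieved by winding the $\alpha$ circles \cite[Section 5]{OSz3Manifold}, and we assume it unless we say otherwise. When several systems are in special position with respect to each other, we apply the same winding isotopy to all of them.

We use the following results. The references state them for the usual weights, but the underlying counts are made one homotopy class at a time and so allow our weights.

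\begin{enumerate}[label=(H\arabic*),leftmargin=*]
\item\label{H:top}
Suppose that $\ga$ and $\ga'$ are related by isotopies and handleslides that miss the active points and the pattern basepoints. Suppose also that the unit weights contribute $1$ to every periodic domain that vanishes at the active points. Then multiplication by a \emph{top cycle} in $\CF(\ga,\ga')$, meaning a generator of the top degree homology in the torsion spin$^c$ structure, is a homotopy equivalence. When the unit weights contribute $1$ to all domains, we take top cycles with untwisted coefficients. These are unique up to boundaries and are closed under products. Moreover, the identification induced by an isotopy of the surface that fixes the marked points is homotopic to multiplication by top cycles. See \cite[Section 9]{OSz3Manifold}, \cite[Section 8]{OSzProperties}, and \cite[Section 9]{JTZ}.

\item\label{H:stab}
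Take the connected sum of a multi-diagram with one that consists of small translates of a single attaching system, and let $\theta$ denote the top generators of the latter. For a long neck,
\[
\mm_k(\x_1\times\theta,\dots,\x_k\times\theta)=\mm_k(\x_1,\dots,\x_k)\times\theta .
\]
The same holds if the second summand is a sphere with translates of a circle around one new basepoint. See \cite[Proposition 6.5]{HHSZNat}, and also \cite{MO} and \cite[Section 6]{ZemGraph}.

\item\label{H:free}
Start with a diagram that has pattern basepoints but no active point. Add a point $z$ of weight $U$, with small $\alpha$ and $\beta$ circles around it that meet twice. For a long neck, the new complex is the cone of multiplication by $U+y_1\cdots y_m$ on the old one, with $U$ adjoined. The generators $\x\times\theta$ span the target \cite[Proposition 6.5]{OSzLink}.

\item\label{H:tri}
Call three systems a \emph{triad} if they agree outside a punctured torus without marked points, in which they consist of three circles that pairwise meet once. Number them $\ga^0,\ga^1,\ga^2$ in the appropriate cyclic order, starting with any one of them, and let $\ga^3$ be a translate of $\ga^0$. Modulo $I$, there are cycles $\xi_i\in\CF(\ga^{i-1},\ga^i)$ such that $\mm_2(\xi_1,\xi_2)=0$, $\mm_2(\xi_2,\xi_3)=0$, and $\mm_3(\xi_1,\xi_2,\xi_3)$ is a top cycle. See \cite[proof of Theorem 4.5]{OSzDouble}, together with \ref{H:stab} for the pattern circle.
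\end{enumerate}

In \ref{H:stab} and \ref{H:free}, one neck length suffices modulo $I^r$, and lengthening the neck further induces the identity continuation map modulo $I^r$. We transport the operations by these continuation maps and pass to the $I$-adic limit, so that the formulas hold exactly.

\subsection{Pieces}\label{ssec:pieces}

Let $T^2=\R^2/\Z^2$, and let $\mu=\{0\}\times S^1$. Choose points $p_1,\dots,p_n$, listed from bottom to top, on a short arc of $\mu$. Mark a point $p_j^-$ of weight $a_j$ just to the left of $p_j$, and a point $p_j^+$ of weight $b_j$ just to its right. Let $\nu$ be obtained from $\{\frac12\}\times S^1$ by pushing out two horizontal fingers below $p_1$, the first to the left and the second to the right, until each just crosses $\mu$. At the height of $p_1$, mark points $q^-$ and $q^+$ on the left and right of $\nu$, with weights $t^{-1}$ and $t$. All other curves will miss the short arcs $p_j^-p_j^+$ and $q^-q^+$. So if $\mu$ is absent from a diagram, then $p_j^\pm$ act as one point of weight $u_j$, and if $\nu$ is absent, then $q^\pm$ can be ignored.

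The two points of $\mu\cap\nu$ on the first finger are joined by two bigons. One is the tip of the finger and has weight $1$. The other, $\BB_+$, fills the strip to the right of $\mu$ and has weight $bt^{-1}$. Both start at the lower point $\theta_+$, which is therefore a top cycle over $R_+$. Likewise, there is a bigon $\BB_-$ of weight $at$ to the left of $\mu$, and the upper point $\theta_-$ on the second finger is a top cycle over $R_-$.

Fix two disjoint small disks $D,D'\subset T^2$ that miss $\mu$, $\nu$, and the marked points. Fix also a vertical circle $\nu_0$ that misses $\mu$, $D$, $D'$, and the short arcs.

A \emph{piece} is a compact, connected, oriented $3$-manifold $X$ with $\partial X=T^2$, together with a star that has one interior vertex and $n$ legs ending at the $p_j$, and possibly a pattern disjoint from the star. A \emph{diagram} for $X$ consists of a surface $\Sigma_X=T^2\#\Sigma_0$, summed along $D$, an attaching system $\al$ on $\Sigma_X$ that misses $D'$, and an attaching system $\be$ on $\Sigma_0$. Any pattern basepoints lie in $\Sigma_0$. We recover $X$ from the $\alpha$ handlebody by attaching $2$-handles along $\be$ and filling any sphere boundary component. The star is the cone on the $p_j$ in this handlebody. For a second piece $X'$ we use primes, and exchange $D$ with $D'$. The diagram is \emph{adapted} if, after an isotopy, $\al$ meets $\nu_0$ in exactly one point.

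\begin{lemma}\label{lem:adapted}
Every piece has an adapted diagram.
\end{lemma}

\begin{proof}
Choose a Heegaard splitting in which the legs and edges are flow lines. Its surface is $T^2$ with tubes attached, whose belt circles are $\beta$ circles. Gather the strands of $\al$ that cross $\nu_0$ and carry them over $\nu_0$ on a new tube. Add the belt circle of this tube to $\be$. Add to $\al$ a circle that runs over the tube and returns underneath it, crossing $\nu_0$ once. Up to handleslides, this is a stabilization. Since $T^2\smallsetminus\nu_0$ is connected, an isotopy fixing $\nu_0$ and the marked points moves all feet of tubes, and the pattern basepoints, into $D$.
\end{proof}

\section{More on the mapping cone formula}\label{sec:cone}

\subsection{The flip system of a piece}

Given a diagram for $X$, define $\CC_X$ by
\[
C=\CF(\al,\be\cup\mu),\quad E=\CF(\al,\be\cup\nu),\quad
v=\mm_2(\,\cdot\,,\theta_+),\quad h=\mm_2(\,\cdot\,,\theta_-).
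\]
Here $\theta_\pm$ stands for its product with the top generator on the translates of $\be$. The maps $v$ and $h$ are homotopy equivalences by \ref{H:top}.

For a generator $\x$ with a coordinate on $\mu$, let $|\x|$ be the sum of those $e_j$ for which $p_j$ lies above that coordinate. This is $0$ unless the coordinate lies between $p_1$ and $p_n$; in particular $|\theta_\pm|=0$. Suppose that $\partial\DD$ runs along $\mu$ from $\x'$ to $\x$. Then $n_{p_j^+}(\DD)-n_{p_j^-}(\DD)$ is the signed number of times this path passes $p_j$ going downward, so $\wt(\DD)$ has position grading $|\x|-|\x'|$. Hence the differential, the maps $v$ and $h$, and all the maps defined below preserve the position grading.

\subsection{The map $\Pi$}

For two pieces $X$ and $X'$, let $\Sigma=\Sigma_0\#T^2\#\Sigma_0'$, and set
\[
\bA=\al'\cup\be,\qquad\bB=\al\cup\be',\qquad\bL_\gamma=\be\cup\gamma\cup\be'\quad(\gamma=\mu,\nu).
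\]
The diagram $(\Sigma,\bA,\bB)$ presents $X'\cup-X$ with the graph $\Gamma\cup P$. (A pattern in $X$ is oriented from the $\beta$ side to the $\alpha$ side.) Let $G=\CF(\bA,\bB)$.

By \ref{H:stab}, taking products with top generators embeds $\CF(\al,\be\cup\gamma)$ in $\CF(\bB,\bL_\gamma)$, and $\CF(\be'\cup\gamma,\al')$ in $\CF(\bL_\gamma,\bA)$. These embeddings respect all polygon maps that involve only one of the pieces. The complex $\CF(\be'\cup\gamma,\al')$ is dual to $C'$ or $E'$, and $G$ is dual to $\CF(\bB,\bA)$. We may thus define $\Pi(\w)=(f,g,k_+,k_-)$ by
\begin{equation}\label{eq:Pi}
\begin{gathered}
\langle f\x,\x'\rangle=\langle\w,\mm_2(\x,\x')\rangle,\qquad
\langle g\x,\x'\rangle=\langle\w,\mm_2(\x,\x')\rangle,\\
\langle k_\pm\x,\x'\rangle=\langle\w,\mm_3(\x,\theta_\pm,\x')\rangle .
\end{gathered}
\end{equation}
These formulas use $(\bB,\bL_\mu,\bA)$, $(\bB,\bL_\nu,\bA)$, and $(\bB,\bL_\mu,\bL_\nu,\bA)$, respectively.

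A cycle $\xi\in\CF(\al^0,\al^1)$ induces a closed morphism
\begin{equation}\label{eq:xi}
\bigl(\mm_2(\xi,\cdot),\ \mm_2(\xi,\cdot),\ \mm_3(\xi,\cdot,\theta_\pm)\bigr)
\end{equation}
from the flip system of $\al^1$ to that of $\al^0$. If $\xi$ is a top cycle, the first two components are homotopy equivalences. Composition with \eqref{eq:xi} is then a quasi-isomorphism on every cone \eqref{eq:mor}, so \eqref{eq:xi} is a homotopy equivalence of flip systems.

\begin{lemma}\label{lem:natural}
The map $\Pi$ is a chain map. As either $\al$ or $\al'$ varies, it extends to a morphism of $A_\infty$ modules. In particular, it commutes up to homotopy with the maps induced by top cycles.
\end{lemma}

\begin{proof}
The $A_\infty$ relation for $(\x,\x')$ says that $\w\mapsto f$ and $\w\mapsto g$ are chain maps. Since $\theta_+$ is a cycle, the relation for $(\x,\theta_+,\x')$ reads
\[
k_+(\partial\w)=\partial k_+(\w)+k_+(\w)\partial+g(\w)v+v'f(\w),
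\]
and similarly for $k_-$. This proves the first statement.

Regard elements of $\Mor(\CC_X,\CC_{X'})$ as bilinear forms in $(\x,\x')$. A string $\xi_1,\dots,\xi_r$ of morphisms between choices of $\al$ acts on these forms by substituting $\mm_{r+1}(\xi_1,\dots,\xi_r,\x)$ or $\mm_{r+2}(\xi_1,\dots,\xi_r,\x,\theta_\pm)$ for $\x$. Inserting the string in front of $\x$ in \eqref{eq:Pi} defines the higher components of $\Pi$. The required identities are the $A_\infty$ relations for $(\xi_1,\dots,\xi_r,\x,\x')$ and $(\xi_1,\dots,\xi_r,\x,\theta_\pm,\x')$. For $\al'$, insert the string after $\x'$.
\end{proof}

\subsection{Genus two boundary}\label{ssec:genus2}

Let $n=2$. Choose points $o_1,o_2$ slightly to the left of $p_1^-,p_2^-$, and extend the short arcs through $p_1,p_2$ to them. Join $o_1$ to $o_2$ by two parallel arcs to the left of $\mu$, disjoint from $\nu$ and $\nu_0$, and place $D$ on the first arc and $D'$ on the second. Attach a tube inside $D$ with its feet on the first arc. Let $c$ be its belt circle, and let $\ell$ be the first arc diverted over the tube. Define $c'$ and $\ell'$ in the same way using $D'$. Let $F$ be $T^2$ with either one of the tubes attached; we identify the two versions by sliding one arc onto the other.

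Let $M$ be a $3$-manifold with $\partial M=F$, possibly containing a pattern. Attaching a $2$-handle along $c$ gives a piece, whose star is the cocore of the handle. To get a diagram for it, take a diagram for $M$, isotope $\al$ off $\ell$, and add $c$ to $\be$. The construction of Lemma \ref{lem:adapted} makes this diagram adapted and keeps these properties. Let $\CC$ be its flip system.

Give $o_1$ and $o_2$ the weights $\zeta^{-1}$ and $\zeta$. Then $\sigma\CC$ is defined by placing the weights $a,b$ at $p_1^-,p_1^+$, and $\tau\CC$ by placing them at $p_2^-,p_2^+$. Let $\rho$ be a diffeomorphism that preserves $\mu$ and slides $p_2^\pm$ down to $p_1^\pm$, supported in a thin disk that misses $\ell\cup\ell'$. It identifies $\tau\CC$ with the flip system of $\rho(\al)$, weighted as for $\sigma\CC$.

The systems $\al$ and $\rho(\al)$ differ by an isotopy across $p_1$. They are therefore also related by handleslides that miss $p_1$: a strand can be moved the other way around the sphere obtained by compressing the $\alpha$ circles (or slid over the pattern circle, if there is one). Both systems miss $\ell$, so $\zeta$ does not appear in the weight of any domain between them. We define $\Psi$ and $\bar\Psi$ to be the morphisms \eqref{eq:xi} induced by top cycles in $\CF(\al,\rho(\al))$ and $\CF(\rho(\al),\al)$.

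For the exterior of $\Theta$, choose the parametrization so that $c$ is a meridian of the third edge, $\mu$ is a meridian of the knot $K$ formed by the other two edges, and the basepoints $p_1^-,p_1^+,p_2^+$ present $\Theta$.

\begin{remark}\label{rmk:meaning}
With this choice, all the diagrams that define $\CC_\Theta$ present $Y$. Setting $a_2=1$ in $C$ gives the complex of $\Theta$, and setting $b_1=1$ gives the complex of $\Theta$ with source and sink exchanged. Setting both equal to $1$ gives the complex of a constituent knot that contains the third edge. The other such knot has complex $E$, the knot $K$ has complex $\sigma C$, and $Y$ has complex $\sigma E$, all with twisted coefficients.

Nothing more is hidden in $C$. Only the position degrees $0$ and $\pm e_2$ of $R$ enter $\Hom(C,C')_0$. A monomial of $R[a_2^{-1},b_1^{-1}]$ in which both $a_2$ and $b_1$ have negative exponents has degree $ke_2$ with $k\ge2$. So the sequence
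\[
0\to R\to R[a_2^{-1}]\oplus R[b_1^{-1}]\to R[a_2^{-1},b_1^{-1}]\to0
\]
is exact in the relevant degrees. It expresses $\Hom(C,C')_0$ through the two graph complexes and their identification along the common knot.
\end{remark}

\subsection{Example: Dehn surgery}

For $1\le k\le n$, let $\gamma\subset T^2$ be the horizontal circle just above $p_k$. Taking $\al=\{\gamma\}$ and $\be=\emptyset$ gives an adapted diagram for a solid torus $X_\gamma$.

\begin{corollary}\label{cor:dehn}
Let $X'$ be a piece with flip system $(C',E',v',h')$, and let $C'_{(k)}$ be the part of $C'$ in position degree $e_{k+1}+\dots+e_n$. The Floer complex of $\Gamma\cup P$ in the Dehn filling of $X'$ along $\gamma$ is quasi-isomorphic, over $S$, to the mapping cone of
\[
(b_{k+1}\cdots b_n)^{-1}v'+(a_{k+1}\cdots a_n)\,h'\colon\ C'_{(k)}\to E'.
\]
\end{corollary}

\begin{proof}
Both complexes of $X_\gamma$ have rank one, and the generator of $C$ has degree $e_{k+1}+\dots+e_n$. In the universal cover, adjacent lifts of $\mu$ and $\nu$ cross at every finger. So the only positive triangle for $v$ is the part of $\BB_+$ above $\gamma$, which has weight $b_{k+1}\cdots b_n$. The only one for $h$ is the part of $\BB_-$ below $\gamma$, which has weight $a_1\cdots a_kt=(a_{k+1}\cdots a_n)^{-1}$. Apply Theorem \ref{thm:torus}, and cancel the term $\Hom(E,E')$ in \eqref{eq:mor} against one of its two targets.
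\end{proof}

\begin{example}
Let $X'$ be the exterior of a framed null-homologous knot $K$, with two parallel legs, and take $n=2$ and $k=1$. Then $\Gamma$ is the dual knot, and $C'$ is obtained from the knot Floer complex of $K$, in the variables $a$ and $b$, by extending scalars. The $S$-module $C'_{(1)}$ has one basis element $Q\x$ for each generator $\x$ and each integer $s$. Here $Q$ is a monomial in which $a_2$ and $a_1$ have the exponents
\[
\max\{0,A(\x)-s\}\qquad\text{and}\qquad\max\{-1,A(\x)-s\}+1,
\]
where $A$ is the Alexander grading, and $b_2$ and $b_1$ have the exponents $\max\{0,s-A(\x)\}$ and $\max\{0,s-1-A(\x)\}$. Up to a shift depending on $s$, the displayed numbers are the two filtration levels of $[\x,0,A(\x)]$ in the complex $A_s$ of \cite{HL}. The powers of $u_2$ and $u_1$ in the differential record the drops in these filtrations. Thus Corollary \ref{cor:dehn} gives the Hedden--Levine cone, with completed coefficients and before truncation.

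If $K$ is a constituent knot of a theta graph, take $n=3$ and $k=1$, with parallel legs at $p_1,p_2$ and the third edge ending at $p_3$. The corollary then computes the triply filtered complex of the theta graph formed by the dual knot and the third edge.
\end{example}

\section{Large twisting}\label{sec:large}

In this section all coefficients are reduced modulo $I$, so that no completions are involved. We assume that $(\al,\be\cup\mu)$ and $(\al',\be'\cup\mu)$ both present rational homology spheres. To \emph{twist $N$ times} means to apply $N$ Dehn twists along $\nu_0$ to $\al'$, in the direction that makes a rightward strand descend, or else to apply $N$ opposite twists to $\al$.

\begin{proposition}\label{prop:large}
After twisting $N$ times, with $N$ sufficiently large, $\Pi$ is a quasi-isomorphism modulo $I$.
\end{proposition}

\subsection{Alexander gradings}

Set $\deg b_1=\deg t=1$ and $\deg a_1=-1$, and give the other variables degree $0$. Consider the horizontal arcs from $p_1^+$ to $q^-$ and from $q^+$ to $p_1^-$, perturbed to miss $D\cup D'$. Let $\eta$ be the signed count of upward crossings of these arcs. Then $\deg\wt(\DD)=\eta(\partial\DD)$ for every domain $\DD$.

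Let $W$ be a thin annulus around $\mu$ that contains the $p_j^\pm$, and which the untwisted systems $\al$ and $\al'$ cross in disjoint horizontal arcs. Let $\kappa$ be the signed count of rightward crossings of the left boundary circle of $W$.

Omitting pattern circles, $\al\cup\be\cup\mu$ is a basis of $H_1(\Sigma_X;\Q)$. So there is a rational cohomology class that agrees with $-\eta$ on $\al$ and vanishes on $\be\cup\mu$. Since it vanishes on $\mu$, we may write it as $\eta_0+d\kappa$, where $d\in\Q$ and $\eta_0$ is intersection with a rational cycle in $\Sigma_0$. Define $\eta_0'$ and $d'$ in the same way for $X'$, and set
\[
\omega=\eta+\eta_0+\eta_0'+d\kappa,\qquad\delta=d'-d,\qquad\omega'=\omega+\delta\kappa .
\]
Then $\omega$ vanishes on every circle of $\al\cup\be\cup\mu\cup\nu$, so it has a primitive $\chi_\gamma$ on each such circle $\gamma$. We take $\chi_\mu=0$ and $\chi_\nu(\theta_+)=0$, which gives $\chi_\nu(\theta_-)=d$. For a generator $\x$ of $\CF(\ga,\ga')$, let $A(\x)$ be the sum of $\chi_{\gamma'}-\chi_\gamma$ over its coordinates. Since $\omega$ and $\eta$ agree on boundaries, every polygon satisfies
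\[
\deg\wt(\DD)=\sum A(\text{inputs})-A(\text{output}).
\]
Thus $C$ and $E$ are $\Q$-graded, $v$ has degree $0$, and $h$ has degree $d$. The same holds for $X'$, using $\omega'$ and $d'$. The grading of each piece is defined up to an overall shift. The maps induced by top cycles are homogeneous, by the same formula.

Let $A_s$ be the part of $\Hom(C,C')_0$ of degree $s$. Define $A(\w)$ for generators $\w$ of $G$ by the same recipe, using the primitives of $\omega$ on $\al\cup\be$ and of $\omega'$ on $\al'\cup\be'$. Evaluating $\omega$ on the boundary shows that a triangle $\psi$ counted in the component $f$ of $\Pi(\w)$ contributes to $A_s$, where
\begin{equation}\label{eq:degree}
s=A(\w)-\delta\,\kappa(\partial_{\al'}\psi).
\end{equation}
Similarly, the differential of $G$ preserves $A$ modulo $\delta\Z$. Let $G_{[s]}$ be the summand of $G$ on which $A\equiv s$, and let $\Pi_s\colon G_{[s]}\to A_s$ be the corresponding component of $\Pi$.

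Twisting $N$ times increases $\delta$ by $N$. It does not change $C$ or $C'$, because $\nu_0$ misses $\mu\cup\be\cup\be'$. We keep the gradings of these two complexes fixed, and transport them along any isotopy needed for admissibility. Below, $c_0$ denotes a sufficiently large constant that does not depend on $N$.

\subsection{Truncation}

\begin{lemma}\label{lem:truncate}
If $\delta>2c_0$, then the projection $\Mor(\CC_X,\CC_{X'})\to\bigoplus_{-\delta/2<s\le\delta/2}A_s$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
Over $S/I$, the complex $A_s$ has a basis of maps $\x\mapsto Q\x'$, where $Q$ is a monomial divisible by no $a_jb_j$. Let $r_j$ be the exponent of $b_j$ in $Q$ minus that of $a_j$. Then $r_1=s+A(\x)-A(\x')$, and the position grading determines the other $r_j$, with $|r_j-r_1|\le1$.

For $s\ge c_0$, all $r_j$ are positive. Then $Q$ is a unit in $R_+$, and it vanishes in $R_-/I$ because it is divisible by $b=Ua^{-1}$. Hence $A_s$ maps isomorphically to the degree $s$ part of $\Hom(C_+,C'_+)_0$, and maps to zero in $\Hom(C_-,C'_-)_0$. For $s\le-c_0$ the signs are exchanged. On homology, these statements are unaffected by isotopies of the diagrams.

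Let $A'_s$ and $B_s^+$ be the degree $s$ parts of $\Hom(E,E')$ and $\Hom(C_+,E'_+)_0$. Let $B_s^-$ be the degree $s+d'$ part of $\Hom(C_-,E'_-)_0$. The cone \eqref{eq:mor} is the direct sum, over $-\delta/2<s\le\delta/2$, of the zigzags
\[
\cdots\leftarrow A_{s-\delta}\to B^-_{s-\delta}\leftarrow A'_s\to B_s^+\leftarrow A_s\to B_s^-\leftarrow A'_{s+\delta}\to B^+_{s+\delta}\leftarrow A_{s+\delta}\to\cdots.
\]
Both arrows out of each $A'$ are quasi-isomorphisms. To the right of $A_s$, each arrow $A\to B^+$ is an isomorphism on homology and each arrow $A\to B^-$ is zero on homology. To the left of $A_s$ the reverse holds. Once $A_s$ is deleted, the map on homology from the $A$ and $A'$ terms to the $B^\pm$ terms is therefore a direct sum of invertible triangular $2\times2$ blocks. So the kernel of the projection is acyclic.
\end{proof}

\subsection{Small triangles}

\begin{lemma}\label{lem:small}
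For $N$ sufficiently large and $|s|\le\delta/2$, the map $\Pi_s$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
The map $\Pi_s$ involves only the triple $(\bB,\bL_\mu,\bA)$. For this triple, the two ways of twisting differ by a diffeomorphism of $\Sigma$, so we may assume that $\al'$ is twisted.

We first note that $X'\cup-X$ is a rational homology sphere when $\delta\ne0$. A class that lies in the spans of both $\al\cup\be$ and $\al'\cup\be'$ comes from $H_1(T^2;\Q)$. Both $\omega$ and $\omega'$ vanish on it, hence so does $\kappa$. It is thus a multiple of $\mu$, and so it is zero. Consequently, the periodic domains of $(\bA,\bB)$ are spanned by $\Sigma$ and the two pattern disks.

\emph{Step 1: Moving the twists.}
Write $N=N_++N_-$, where $N_+=\lfloor3N/4\rfloor$ if $s\ge0$ and $N_+=\lfloor N/4\rfloor$ if $s<0$. Move $N_+$ of the twists into the part of $W$ to the right of the $p_j^+$, and the other $N_-$ into the part to the left of the $p_j^-$. This is an isotopy of $\al'$ in $\Sigma_{X'}$, except when a twist passes $D'$. In that case $\al'$ changes by the diffeomorphism that drags $D'$ around a circle parallel to $\mu$. This diffeomorphism preserves $\mu$, $\be$, and $\be'$, so applying its inverse to the whole diagram trades it for an isotopy of $\al$ in $\Sigma_X$. All these isotopies fix the generators of $C$ and $C'$ and miss the $p_j^\pm$, so they preserve the gradings. By Lemma \ref{lem:natural}, it suffices to treat the new diagram.

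The new triple need not be admissible, on account of periodic domains with $\mu$ in their boundary. Adding such a domain changes $s$, however. So these domains do not affect the finiteness of $\Pi_s$, or of the degree $s$ part of the homotopies just used.

\emph{Step 2: Generators.}
Each generator $\w$ of $G$ has exactly one coordinate in $\al\cap\al'$. Call $\w$ \emph{interior} if this coordinate lies in $W$, and \emph{exterior} otherwise. The exterior generators are those of the untwisted diagram. Along a strand of $\al'$ leaving $\mu$ to the right, the primitive of $\omega'$ now drops by an additional $N_+$ before the strand leaves $W$. The grading of $C'$ has been kept fixed, so
\begin{equation}\label{eq:exterior}
|A(\w)-N_+|\le c_0\qquad\text{for every exterior }\w .
\end{equation}

If $\w$ is interior, follow the two strands through its coordinate in $W$ until they reach $\mu$. Together with the points nearest to the other coordinates of $\w$, this gives generators $\x$ of $C$ and $\x'$ of $C'$. The two strands and $\mu$ bound an immersed triangle in $W$, which is positive by our choice of the direction of twisting. Adding the triangles in the thin regions between translates of $\be$ and of $\be'$ gives a class $\psi_\w$, which we call \emph{small}. It has index $0$ and an odd count of holomorphic representatives, by the Riemann mapping theorem. By \eqref{eq:degree}, it contributes to degree $A(\w)$.

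The side of $\psi_\w$ on $\mu$ is a path from $\x'$ to $\x$. It runs downward if the triangle lies to the right of $\mu$, and upward otherwise. Accordingly, $Q=\wt(\psi_\w)$ is the monomial in the $b_j$, or in the $a_j$, that records how often the path passes each $p_j$. This rule matches homotopy classes of paths from $\x'$ to $\x$ bijectively with the basis elements $\x\mapsto Q\x'$ from Lemma \ref{lem:truncate}. Every downward path of length at most $N_+-2$, and every upward path of length at most $N_--2$, comes from exactly one $\w$.

Thus the interior generators correspond to distinct basis elements. Their degrees lie in $[-N_--c_0,N_++c_0]$, and every basis element with degree in $[-N_-+c_0,N_+-c_0]$ occurs. Recall that $\delta-N$ is constant. For large $N$, our choice of $N_+$ puts $s$ in the second interval, at distance greater than $c_0$ from $N_+$, and puts $s\pm\delta$ outside the first interval. Together with \eqref{eq:exterior}, this shows that the small triangles give a bijection between the bases of $G_{[s]}$ and $A_s$.

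\emph{Step 3: The remaining triangles.}
Use this bijection to write $\Pi_s=1+\Omega$, where $\Omega$ counts triangles that are not small. We claim that $\Omega$ is nilpotent. Call a region \emph{large} if it is contained neither in $W$ nor in the thin regions. A nonnegative triangle class with the given top corners that vanishes on all large regions is small. Indeed, $\al\cap W$ and $\al'\cap W$ are unions of arcs, so its part in $W$ is determined by $\w$, and its part in the thin regions is determined by positivity.

A term of $\Omega^k$ comes from generators $\w_0,\dots,\w_k$ and triangles $\psi_1,\dots,\psi_k$ that are not small. Here $\psi_i$ has a corner at $\w_{i-1}$, and it has the same corners on $\bL_\mu$ and the same boundary on $\mu$ as $\psi_{\w_i}$. Up to thin periodic domains,
\[
\DD=\sum_{i=1}^k(\psi_i-\psi_{\w_i})
\]
is a domain in $(\Sigma,\bA,\bB)$ connecting $\w_0$ and $\w_k$, and the coefficient of the term is $\wt(\DD)$. The multiplicities of $\DD$ on the large regions are nonnegative, and their sum is at least $k$.

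If $\wt(\DD)\notin I$, then $\DD$ vanishes at the pattern basepoints and at some $p_j$. This leaves finitely many possibilities for $\DD$, up to multiples of the difference of the two pattern disks. That difference takes both signs on the large regions, because the diagram of the piece containing the pattern is admissible. So only finitely many $\DD$ occur, and $k$ is bounded. Hence $\Pi_s$ is an isomorphism in this diagram.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:large}]
By \eqref{eq:degree}, the composition of $\Pi$ with the projection of Lemma \ref{lem:truncate} is the direct sum of the maps $\Pi_s$ for $-\delta/2<s\le\delta/2$. Apply Lemma \ref{lem:small}.
\end{proof}

\section{The surgery exact triangle}\label{sec:triangle}

Fix $\Sigma$, $\be$, and $\be'$. Call a pair $(\al,\al')$ \emph{good} if $\Pi$ is a quasi-isomorphism modulo $I$. By Lemma \ref{lem:natural}, this property is preserved by isotopies and handleslides of either system.

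\begin{lemma}\label{lem:two-of-three}
Fix one of $\al$ and $\al'$, and let the other range over a triad. If two of the resulting pairs are good, then so is the third.
\end{lemma}

\begin{proof}
Number the systems as in \ref{H:tri}, so that the pairs numbered $1$ and $2$ are good. Let $Z^i$ be the cone of $\Pi$, modulo $I$, for the $i$th pair. These cones form an $A_\infty$ module by Lemma \ref{lem:natural}. We write its operations as increasing the index; in the other case the order is reversed. Let $f_i\colon Z^{i-1}\to Z^i$ be the action of $\xi_i$, and let $H_i$ be the action of $(\xi_i,\xi_{i+1})$. By \ref{H:tri}, the map $H_i$ is a null-homotopy of $f_{i+1}f_i$, and $f_3H_1+H_2f_1$ is homotopic to the action of a top cycle. It is thus a quasi-isomorphism $Z^0\to Z^3$. It factors through $\Cone(f_2)$, which is acyclic. So $Z^0$ is acyclic. (Compare \cite[Lemma 4.2]{OSzDouble}.)
\end{proof}

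\begin{proof}[Proof of Theorem \ref{thm:torus}]
Choose one of the diagrams that is adapted, and let $\alpha_0$ be its circle that meets $\nu_0$. We show that the pair is good, by induction on the sum of the first Betti numbers of the two fillings along $\mu$.

Suppose that this sum is zero. The systems obtained from the adapted one by twisting $N$ times, by twisting $N+1$ times, and by replacing $\alpha_0$ with $\nu_0$ form a triad. For large $N$, the first two give good pairs, by Proposition \ref{prop:large}. So the third gives a good pair as well. The third does not depend on $N$, so descending induction with Lemma \ref{lem:two-of-three} shows that the untwisted pair is good.

Now suppose that one filling, say that of $X$, has positive first Betti number. Ignoring pattern circles, some primitive integral combination of the circles of $\al$ lies in the rational span of $\be\cup\mu$. If this is the adapted diagram, pairing with $\nu_0$ shows that the combination does not involve $\alpha_0$, and we make the following choices in the complement of $\nu_0$. After handleslides, the combination is a single circle $\alpha_1$. Choose a circle $\gamma_1$ that meets $\alpha_1$ once and misses the rest of $\al$, and let $\gamma_2$ be its Dehn twist along $\alpha_1$. Replacing $\alpha_1$ by $\gamma_1$ or by $\gamma_2$ gives the other two members of a triad.

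In the intersection matrix of $\al$ with $\be\cup\mu$, the row of $\alpha_1$ is zero. The combination of $\be\cup\mu$ that is homologous to $\alpha_1$ is annihilated by all the old rows, but not by the row of $\gamma_i$. So either replacement raises the rank by one, and lowers the Betti number by one. Both new pairs are good by induction, and therefore so is the original pair.

Finally, $\Cone(\Pi)$ is the $I$-adic completion of a free $S$-module, and $I$ is generated by a regular sequence. Each quotient of its $I$-adic filtration is thus a direct sum of copies of its reduction modulo $I$, and so is acyclic. The filtration is complete, so $\Cone(\Pi)$ is acyclic.
\end{proof}

\begin{remark}\label{rmk:base}
The arguments of Sections \ref{sec:large} and \ref{sec:triangle} apply without change when $S/I$ is replaced by any $S/I$-algebra. In particular, for $n=2$, the map $\Pi$ remains a quasi-isomorphism after the extension of scalars $\sigma(u_1,u_2)=(\zeta^{-1}U,\zeta)$. This extension turns $\Mor(\CC,\CC')$ into $\Mor(\sigma\CC,\sigma\CC')$. Indeed, in each position degree, $\sigma$ takes the monomial $S$-basis of $R$ bijectively to unit multiples of $\dots,a^2,a,1,b,b^2,\dots$, and similarly for $R_\pm$.
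\end{remark}

\section{Proof of the mapping cone formula}\label{sec:proof}

Let $M$ and $M'$ have boundary $F$, and suppose that $M$ contains a pattern $P$. In Theorem \ref{thm:main}, $M'$ is the exterior of $\Theta$ and $-M$ is the manifold that is glued in. Form the pieces $X$ and $X'$ and their diagrams as in Section \ref{ssec:genus2}. The surface $\Sigma$ now carries both tubes. The system $\bA$ contains $c$ and misses $\ell'$, while $\bB$ contains $c'$ and misses $\ell$.

\subsection{Moving a basepoint}

Give $o_1$ and $o_2$ the weights $\zeta^{-1}$ and $\zeta$. Consider triples $(\bA,\bB,z)$, where $\bA$ is any attaching system that misses $\ell'$, $\bB$ is any attaching system that misses $\ell$, and $z\notin\ell\cup\ell'$ is a single active point of weight $U$. A \emph{move} is a map between the complexes of two such triples, of one of the following kinds:
\begin{enumerate}[label=(\roman*)]
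\item multiplication by a top cycle, changing $\bA$ or $\bB$ and keeping $z$ fixed;
\item the identification induced by an isotopy of $\Sigma$ that fixes $\ell\cup\ell'$ and the pattern basepoints, but may move $z$.
\end{enumerate}
The variable $\zeta$ does not occur in the top cycles in (i), since $o_1$ and $o_2$ are joined by an arc that misses both systems involved. The next lemma is where we need a pattern to be present.

\begin{lemma}\label{lem:basepoint}
Two compositions of moves with the same source and target are homotopic over $\F[[y]]$.
\end{lemma}

\begin{proof}
Given a triple, delete the pattern circles to get systems $\bA^\circ$ and $\bB^\circ$. Let $G^\circ=\CF(\bA^\circ,\bB^\circ)$, with $z$ forgotten. Adding a small circle around $z$ to $\bA^\circ$ gives a system that is handleslide equivalent to $\bA$, and likewise for $\bB^\circ$. By \ref{H:free}, the complex of these two new systems is the cone of $U+y_1\cdots y_m$. So the map $\x\mapsto\x\times\theta$ from $G^\circ$ to it is a homotopy equivalence over $\F[[y]]$. Composing with top cycles gives a homotopy equivalence
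\[
j\colon G^\circ\to\CF(\bA,\bB,z).
\]
By \ref{H:stab} and the uniqueness of top cycles, $j$ intertwines a move of kind (i), up to homotopy, with multiplication by a top cycle on $G^\circ$. By construction, it intertwines a move of kind (ii) with the identification of the complexes $G^\circ$ induced by the same isotopy. That isotopy fixes all the marked points of $G^\circ$, so by \ref{H:top} this identification is also homotopic to multiplication by top cycles. Hence every composition of moves corresponds under $j$ to multiplication by top cycles between the initial and final complexes $G^\circ$. By \ref{H:top}, the homotopy class of that map depends only on its source and target.
\end{proof}

\subsection{Assembling the cone}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The graph $\Gamma\subset X'\cup-X$ is the knot formed by the two cocores, and $G=\CF(\bA,\bB)$ is the complex of $\Gamma\cup P$. The complexes $\sigma G$ and $\tau G$ are those of the triples $(\bA,\bB,p_1)$ and $(\bA,\bB,p_2)$. Let $\Phi\colon\tau G\to\sigma G$ be the map induced by $\rho$, followed by multiplication by the top cycles that define $\Psi$ for $M'$ and $\bar\Psi$ for $M$. It is a composition of moves.

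The map $\Pi$ commutes with $\sigma$, $\tau$, and $\rho$. By Lemma \ref{lem:natural}, it therefore intertwines $\sigma+\Phi\tau$ with the map $\Delta$ of \eqref{eq:main}, up to homotopy. Theorem \ref{thm:torus} and Remark \ref{rmk:base} then give a quasi-isomorphism
\begin{equation}\label{eq:first}
\Cone(\sigma+\Phi\tau\colon G\to\sigma G)\longrightarrow\Cone(\Delta).
\end{equation}
It remains to identify the left side.

Slide over $c'$ every strand of $\al$ that crosses $\ell'$, and slide over $c$ every strand of $\al'$ that crosses $\ell$. The circle $\lambda=\ell\cup\ell'$ then meets $\bB$ only in $c'$ and meets $\bA$ only in $c$, once in each case. These handleslides induce an equivalence of $G$, which becomes a composition of moves after applying $\sigma$ or $\tau$. So they do not change the left side of \eqref{eq:first}, except to replace $\Phi$ by another composition of moves.

Let $\bB_\lambda$ be obtained from $\bB$ by replacing $c'$ with a parallel copy $\gamma$ of $\lambda$. In the diagram $(\bA,\bB_\lambda)$, slide over $\gamma$ the strands of $\al$ that meet $c$, and then cancel $c$ against $\gamma$. This removes the first tube and carries its strands to the second, parallel to $\ell'$. The result is the diagram obtained by gluing the diagrams of $M'$ and $M$ along $F$. Thus $(\bA,\bB_\lambda)$ presents $M'\cup-M$ with the pattern $P$ and one additional basepoint $z$. The map $j$ from the proof of Lemma \ref{lem:basepoint}, with untwisted coefficients, gives a homotopy equivalence
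\begin{equation}\label{eq:second}
\CF(M'\cup-M,P)\simeq\CF(\bA,\bB_\lambda,z)\qquad\text{over }\F[[y]].
\end{equation}

A neighborhood of $\lambda\cup c'$ is a punctured torus that misses $\bB\smallsetminus c'$. We may therefore regard $(\Sigma,\bA,\bB\smallsetminus c')$ as the diagram of a new piece with $n=1$, in which $c'$ plays the role of $\mu$ and $\lambda$ is horizontal. Since $\bA$ misses $\ell'$, the two basepoints of $G$ can be slid along $\ell'$ until they lie on either side of $c'$. They become the points $p_1^-$ and $p_1^+$ of the new piece, with $a=u_1$ and $b=u_2$. So the flip system of the new piece has the form $(G,E,v,h)$. Corollary \ref{cor:dehn}, with $n=k=1$, gives a quasi-isomorphism between
\begin{equation}\label{eq:third}
\CF(\bA,\bB_\lambda,z)\qquad\text{and}\qquad\Cone(v+h\colon G\to E).
\end{equation}

Rename the variable $t$ of the new piece $\zeta$. Then $G_+=\sigma G$ and $G_-=\tau G$. Choose the new curve $\nu$ to cross $\lambda$ on $\ell'$, just beyond $c'$, so that it misses $\ell$. Over either localization, we may split off the factor $U$ as an active point $z$ next to $\ell'$. The four marked points along $\ell'$ are then left with the weights $\zeta^{-1},\zeta,\zeta^{-1},\zeta$. The middle two lie in one region and cancel, and the outer two slide to $o_1$ and $o_2$. Hence $v\colon\sigma G\to E$ and $h\colon\tau G\to E$ are moves of kind (i), followed by moving $z$ within one region.

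By Lemma \ref{lem:basepoint}, $h$ is homotopic to $v\circ\Phi$ over $\F[[y]]$. Since $v$ is a homotopy equivalence, the cone in \eqref{eq:third} is homotopy equivalent over $\F[[y]]$ to $\Cone(\sigma+\Phi\tau)$. Combining this with \eqref{eq:first} and \eqref{eq:second} proves the theorem.
\end{proof}

\end{document}
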